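\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newenvironment{rmk}{\medskip\noindent{\bf Remark.}\ }{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\fs}{\mathfrak s}
\newcommand{\oBF}{\overline{BF}}

\begin{document}

\title[$G$-monopole invariants of connected sums]{A short proof of the
connected sum theorem for $G$-monopole invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on a negative definite $4$-manifold $N$ of positive
scalar curvature, and attach copies of a $4$-manifold $M$ along a free orbit. A
theorem of C.~Sung deduces the nontriviality of the $G$-monopole invariant and
the equivariant Bauer-Furuta invariant of this connected sum from that of the
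ordinary invariants of $M$.

We prove both assertions at once, without any gluing theorem. The curvature
equation is projected to a finite-dimensional space of forms supported away from
the necks, and one integral estimate controls all the homotopies. We also show
that for some free actions the mod~$2$ assertion requires cohomology classes
coming from the quotient by $G$.
\end{abstract}
\maketitle

\section{Introduction}

Let $Y$ be a smooth closed oriented 4-manifold, and let a finite group $G$ act on
$Y$ and on a Spin$^c$ structure over it. Among the solutions of the
Seiberg-Witten equations
$$
D_A\Phi=0,\qquad F_A^+=\Phi\otimes\Phi^*-\frac{|\Phi|^2}{2}\mathrm{Id}
$$
for a $G$-invariant metric, one can single out those fixed by $G$. Their moduli
space gives Ruan's \emph{$G$-monopole invariant} $SW^G_Y$ \cite{ruan}. The
construction of Bauer and Furuta \cite{BF}, applied to invariant configurations,
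gives a stable cohomotopy class $\oBF^G_Y$ over a torus $Pic^G(Y)$ \cite{sung1}.
Applied equivariantly to all configurations, it gives Szymik's class $BF^G_Y$
\cite{szymik}. If $SW^G_Y$ or $\oBF^G_Y$ is nonzero, then an invariant solution
exists for every invariant metric.

Sung \cite[Theorem 1.1]{sung1} studied these invariants on connected sums whose
summands are permuted by a cyclic group. We prove his theorem in the following
form.

\begin{thm}\label{main}
Let $M$ and $N$ be smooth closed oriented connected 4-manifolds with
$b_2^+(M)>1$ and $b_2^+(N)=0$, carrying Spin$^c$ structures $\fs$ and $\fs_N$
with $c_1^2(\fs_N)=-b_2(N)$. Let a finite group $G$ of order $k$ act smoothly on
$N$, preserving the orientation and a metric of positive scalar curvature. Form
the $G$-manifold $\bar M_k=kM\#N$ along a free orbit, and let $\bar\fs$ be glued
from $\fs$ and $\fs_N$. Let $b_1,\dots,b_\nu$ be a basis of
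$H_1(N/G;\Z)/\mathrm{torsion}$. Then the following hold for every lift of the
action to $\bar\fs$.
\begin{enumerate}
\item The class $\oBF^G_{\bar M_k,\bar\fs}$ is the pull-back of $BF_{M,\fs}$ to
$Pic^G(\bar M_k)=Pic(M)\times T^\nu$. If $BF_{M,\fs}$ is nontrivial, so are
$\oBF^G_{\bar M_k,\bar\fs}$ and $BF^G_{\bar M_k,\bar\fs}$.
\item For all $\alpha\in\Z[U]\otimes\wedge^*(H_1(M;\Z)/\mathrm{torsion})$,
$$
SW^G_{\bar M_k,\bar\fs}(\alpha\wedge b_1\wedge\cdots\wedge b_\nu)
=\pm SW_{M,\fs}(\alpha).
$$
In particular $SW^G_{\bar M_k,\bar\fs}$ is nontrivial mod $2$ if $SW_{M,\fs}$ is.
\item Let $m$ be the index of the image of $H_1(N;\Z)$ in
$H_1(N/G;\Z)/\mathrm{torsion}$. The values of $SW^G_{\bar M_k,\bar\fs}$ on the
algebra generated by $U$ and $H_1(\bar M_k;\Z)$ are exactly $m$ times the values
of $SW_{M,\fs}$. If the action on $N$ has a fixed point or $\nu=0$, then $m=1$.
If it is free, then $m$ divides $k$.
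\end{enumerate}
\end{thm}

Sung assumes that $G=\Z_k$ and that the action on $N$ is free or has a fixed
point. Neither assumption is needed here. Part (3) is included because of a point
of definition. In (2) we evaluate all cohomology classes of the space of
invariant configurations, whereas $SW^G$ is defined in \cite{sung1} only on the
algebra appearing in (3). With that narrower definition, (3) proves Sung's mod $2$
assertion whenever $m$ is odd. The only case left is a free action with $m$ even,
and there the narrower assertion is false; see Section \ref{example}.

The original proof has two independent parts. For $SW^G$, it glues the ordinary
moduli spaces by Newton's method and then locates the invariant solutions among
the fixed points of $G$. This was extended to all finite groups in \cite{sung2}.
For $BF^G$, it runs Bauer's proof of the connected sum formula \cite{bauer}
equivariantly, as does Szymik \cite{szymik}. When $b_1=0$, Baraglia
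\cite{baraglia} obtains gluing formulas for equivariant Seiberg-Witten invariants
from the smash product of monopole maps. On this route the analytic work lies in
Bauer's theorem, which has also been extended to families \cite{tomlin} and to
$Pin^-(2)$ monopoles \cite{wu}. Its proof controls the connection on a neck of
growing length by weighted elliptic estimates, the maximum principle for 1-forms,
and exponential decay. Another route passes through Floer spectra
\cite{manolescu}.

We never need to estimate a connection on a long neck. We project the curvature
equation, and only that equation, to a finite-dimensional space. The Weitzenb\"ock
formula keeps its good sign under such a projection, and Rellich's theorem shows
that a suitable space of forms supported away from the necks still bounds the
spinor. After the projection the connection is constant on the necks. What remains
there is a fixed linear Dirac operator, and the necks can be cut and rejoined. All
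elliptic estimates are made on two fixed closed manifolds.

Finite-dimensional approximation is due in this subject to Furuta \cite{furuta}
and Bauer-Furuta \cite{BF}. We take from Bauer \cite{bauer} the class of
homotopies, the use of positive scalar curvature on the necks, and the rotation of
spinors in the last step, which is the excision device of index theory
\cite[Section 7.1]{DK}. Lemma \ref{psc} is the usual Lichnerowicz argument, as in
\cite{sung1}, and Lemma \ref{finite} is a variant of Ehrling's inequality. The
ingredient that appears to be new is the partial projection, together with its
estimate, Lemma \ref{bound}.

\section{$G$-monopole invariant and equivariant Bauer-Furuta invariant}
\label{defs}

This section fixes notation and recalls the foundations of the invariants. Let $Y$
be a closed oriented Riemannian 4-manifold, possibly disconnected, with an
orientation-preserving isometric $G$-action lifted to the spinor bundles $W_\pm$.
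\emph{Forms, spinors, connections and gauge transformations are $G$-invariant
unless we say otherwise.} Forms are real, $\Omega^+$ denotes the self-dual
2-forms, $s$ is the scalar curvature, and $\|\cdot\|$ is the $L^2$ norm.

Fix a Spin$^c$ connection $\nabla_0$, and let $2i\varpi$ be the self-dual part of
the curvature of its determinant. For a 1-form $b$, let $D_b$ be the Dirac
operator of $\nabla_b=\nabla_0+ib$. Scale the inner product on $\Lambda^+$ so that
$|\omega|$ is the operator norm of Clifford multiplication by $\omega$, and define
$q(\Phi)\in\Omega^+$ by
$\langle\omega,q(\Phi)\rangle=\langle i\omega\cdot\Phi,\Phi\rangle$. Up to a
positive factor this is the quadratic term of the equations, and
\begin{equation}\label{q}
|q(\Phi)|=|\Phi|^2,\qquad |\nabla q(\Phi)|\le 2|\Phi|\,|\nabla_b\Phi|.
\end{equation}
With real inner products, the Weitzenb\"ock formula reads
\begin{equation}\label{weitz}
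\langle D_b^*D_b\Phi,\Phi\rangle=\langle\nabla_b^*\nabla_b\Phi,\Phi\rangle
+\frac s4|\Phi|^2+\langle\varpi+d^+b,q(\Phi)\rangle .
\end{equation}

The homotopy classes of invariant maps $Y\to S^1$ form the lattice $H^1(Y/G;\Z)$
in $H^1(Y;\R)^G$. Choose maps $u_j$ representing a basis, and let $\mathcal H$ be
the span of the closed forms $iu_j^{-1}du_j$. The $u_j$ act on $\mathcal H$ and on
spinors as gauge transformations, and the quotient of $\mathcal H$ is the torus
$Pic^G(Y)$. Let $\mathcal S$ be the space of coexact 1-forms, and fix a smooth
$\zeta\in\Omega^+$. The \emph{$G$-monopole map} is
$$
f_Y(h,a,\Phi)=\big(D_{h+a}\Phi,\ d^+a+\zeta-q(\Phi)\big),\qquad
h\in\mathcal H,\ a\in\mathcal S .
$$
We divide by the $u_j$ and regard $f_Y$ as a map of Hilbert bundles over
$Pic^G(Y)$, with $L^2_5$ norms on the source and $L^2_4$ norms on the target. In
estimates, $h$ therefore stays in a compact fundamental domain. Up to a choice of
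perturbation, this is the map of \cite{BF,sung1} with its linear gauge-fixing
component split off. The map of a disjoint union of $G$-manifolds is the product
of their maps, and $f_{G\times M}$ is the ordinary monopole map $f_M$.

\begin{defn}
Consider Hilbert bundles over a torus $T$, each the sum of a trivial real bundle
and a complex bundle on which $S^1$ acts by scalars. A smooth equivariant
fiber-preserving map $f=l+c$ is \emph{admissible} if $l$ is fiberwise linear and
Fredholm, $c$ maps bounded sets to relatively compact sets, and $f^{-1}(0)$ is
bounded. A zero is \emph{reducible} if $S^1$ fixes it. We write $f\sim f'$ if $f$
and $f'$ are joined by a chain of the following moves and their inverses:
\begin{itemize}
\item a homotopy of admissible maps with uniformly bounded zero sets;
\item composition with equivariant bundle isomorphisms of source and target;
\item product with a fiberwise linear equivariant isomorphism.
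\end{itemize}
\end{defn}

We use three standard facts.

(A) Finite-dimensional approximation on a large disk bundle assigns to an
admissible map a class $[f]\in\pi^0_{S^1}(T;\mathrm{ind}\,l)$. It is natural under
pull-back, and equivalent maps have the same class under the induced
identification of these groups. See \cite[Section 2]{BF} and the opening
paragraphs of \cite[Section 3]{bauer}.

(B) If $f$ has no reducible zero, then $f^{-1}(0)/S^1$ becomes a closed orientable
manifold after a small generic perturbation. Let $U$ be the first Chern class of
the circle bundle $f^{-1}(0)$ over it. Evaluation on the fundamental class gives
$$SW(f):\Z[U]\otimes H^*(T;\Z)\to\Z .$$
By the usual cobordism argument, an equivalence in which no reducible zero occurs
preserves $SW(f)$ up to the overall sign of the orientation.

(C) The map $f_Y$ is admissible, and a path of choices of the metric, $\nabla_0$
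and $\zeta$ gives an equivalence. This is the compactness theorem for the
Seiberg-Witten equations \cite[Section 3]{BF}, applied to invariant solutions. If
$b_2^+(Y)^G>1$, the path can be chosen to avoid reducible zeros when its ends do.

For connected $Y$ we set $\oBF^G_Y=[f_Y]$. If also $b_2^+(Y)^G>1$, we set
$SW^G_Y=SW(f_Y)$ for any $\zeta\notin\mathrm{Im}\,d^+$; then $f_Y^{-1}(0)/S^1$ is
the perturbed $G$-monopole moduli space. Here
$$
H^*(Pic^G(Y);\Z)=\wedge^*\big(H_1(Y/G;\Z)/\mathrm{torsion}\big),
$$
and the usual holonomy class of a loop in $Y$ corresponds to the image of that
loop in $Y/G$. For trivial $G$ we recover $BF_Y$ and $SW_Y$.

Finally, $BF^G_Y$ is the $(G\times S^1)$-equivariant class of the monopole map on
all configurations. Pull that map back along $Pic^G(Y)\to Pic(Y)$ and restrict it
to the $G$-fixed vectors in each fiber. The result is $f_Y$. Both operations take
equivariant stable null-homotopies to stable null-homotopies, so, as noted in
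\cite{sung1},\footnote{If $G$ has no fixed point and $b_1(Y)>0$, the based gauge
group need not be preserved by $G$. One then keeps the map over $H^1(Y;\R)$,
equivariant under $G$ and the harmonic gauge transformations. Restriction to
$G$-fixed vectors gives (\ref{fixed}) in the same way.}
\begin{equation}\label{fixed}
\oBF^G_Y\ne0\quad\Longrightarrow\quad BF^G_Y\neq0 .
\end{equation}

\begin{lem}\label{psc}
Suppose that $Y$ is connected, $b_2^+(Y)=0$, $c_1^2=-b_2(Y)$, and $Y$ has an
invariant metric of positive scalar curvature. Then $f_Y$ is equivalent to a
fiberwise linear isomorphism.
\end{lem}

\begin{proof}
By (C) we may use this metric, take $\zeta=0$, and take $\nabla_0$ with harmonic
determinant curvature; averaging makes such a connection invariant. Since
$b_2^+=0$, we have $\varpi=0$, and $d^+:\mathcal S\to\Omega^+$ is an isomorphism.
By (\ref{weitz}), each $D_h$ is injective on all spinors, invariant or not. Its
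index is $(c_1^2+b_2)/8=0$, so it is bijective. Being equivariant, it is also
bijective on invariant spinors. At a zero of the homotopy
$$\big(D_{h+ta}\Phi,\ d^+a-tq(\Phi)\big),\qquad 0\le t\le1,$$
formula (\ref{weitz}) gives
$\|\nabla_{h+ta}\Phi\|^2+\int\frac s4|\Phi|^2+t^2\|q(\Phi)\|^2=0$. Hence $\Phi=0$
and $a=0$, and so $f_Y\sim(D_h,d^+)$.
\end{proof}

\section{Connected sums and the $G$-monopole map}\label{sums}

In this section no assumption is made on the curvature or the Betti numbers of $M$
and $N$. Fix any lift of the action to $\bar\fs$. Identify $\bar\fs$ on one neck
of $\bar M_k$ with the product spin structure of $S^3\times\R$, and carry this
identification to the other necks by $G$. The lift then extends over the removed
balls to the Spin$^c$ structures $\fs$ and $\fs_N$ on
$$Z=(G\times M)\amalg N .$$

\begin{thm}\label{sum}
For suitable choices of the auxiliary data, $f_{\bar M_k}\sim f_M\times f_N$. If
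$b_2^+(M)>0$, we can arrange that neither $f_M$ nor any map in this equivalence
has a reducible zero.
\end{thm}

We first choose the data. Give $Z$ an invariant metric $g$ which is Euclidean on
disjoint balls of radius $2$ about the $2k$ gluing points, and let $r$ be the
distance to the center in each ball. Remove the centers and change $g$ conformally
to an invariant metric $\hat g$ equal to $r^{-2}g$ for $r\le1$. The resulting
manifold $\hat Z$ consists of a compact part $K=Z\setminus\{r<1\}$ and $2k$ ends
$S^3\times[0,\infty)$. We use $\hat g$ unless $g$ is mentioned. The bundle
$\Lambda^+$ and the operator $d^+$ are the same for both metrics.

Take $\nabla_0$ to be the product spin connection outside $K$, and take $u_j=1$
outside $K$. Choose closed 2-forms supported in $K$ which represent a basis of a
maximal positive definite subspace of $H^2(Z;\R)^G$. Let $H$ be the span of their
self-dual parts. Then
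\begin{equation}\label{split}
\Omega^+(Y)=d^+\Omega^1(Y)\oplus H
\end{equation}
for $Y=Z$, and more generally for any closed $G$-manifold $Y\supset K$ with
$b_2^+(Y)^G=b_2^+(Z)^G$. Indeed, suppose that a combination $\gamma$ of the chosen
forms has $\gamma^+=d^+a$. Then $\gamma-da$ is anti-self-dual, so
$\int\gamma\wedge\gamma\le0$ and $\gamma=0$. Now (\ref{split}) follows by counting
dimensions. Fix $\zeta\in H$. If $b_2^+(M)>0$, take $\zeta$ nonzero and supported
in $G\times M$.

Fix a metric of positive scalar curvature on the 4-ball which is cylindrical near
its boundary, the unit sphere $S^3$. Choose $\kappa\in(0,1]$ with $s\ge8\kappa$ on
this ball, and hence on $S^3\times\R$. Put
$$
C_0=2\kappa+\max_K\Big(\frac{|s|}4+|\varpi-\zeta|\Big),\qquad
\delta=\frac{\kappa}{4C_0}.
$$

\begin{lem}\label{finite}
There are a compact set $K'=Z\setminus\{r<\lambda\}$ containing $K$, a
finite-dimensional space $V$ of smooth 1-forms supported in its interior, and a
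constant $C_1$, with the following properties. The operator $d^+$ is injective on
$V$, and the $L^2$-orthogonal projection $P$ onto $Q=d^+V\oplus H$ satisfies
\begin{equation}\label{ehrling}
\int_K|\omega|\le\delta\int_{K'}(|\omega|+|\nabla\omega|)+C_1\|P\omega\|
\end{equation}
for every self-dual form $\omega$ of class $C^1$ on $K'$.
\end{lem}

\begin{proof}
Put $\epsilon=\delta/4$. By the Rellich-Kondrachov theorem, the forms with
$\int_K(|\omega|+|\nabla\omega|)\le1$ are a totally bounded subset of $L^1(K)$.
Choose a finite $\epsilon$-net $\{\omega_j\}$ in it. Choose smooth self-dual forms
$w_j$, supported in the interior of $K$, with $|w_j|\le1$ and
$\int\langle w_j,\omega_j\rangle\ge\int_K|\omega_j|-\epsilon$. Comparing $\omega$
with the nearest $\omega_j$ and using homogeneity, we get for all $\omega$
\begin{equation}\label{net}
\int_K|\omega|\le3\epsilon\int_K(|\omega|+|\nabla\omega|)
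+\max_j\Big|\int\langle w_j,\omega\rangle\Big| .
\end{equation}

On the closed manifold $(Z,g)$, use (\ref{split}) to write
$w_j=d^+\alpha_j+\xi_j$ with $\alpha_j$ smooth and $\xi_j\in H$. Let $\beta$ be an
invariant cut-off function which vanishes near $\{r\le\lambda\}$, equals $1$
outside $\{r\le2\lambda\}$, and has $|d\beta|_g\le2/\lambda$. Put
$w_j'=d^+(\beta\alpha_j)+\xi_j$. The difference
$$w_j-w_j'=d^+\big((1-\beta)\alpha_j\big)$$
is supported in $\{r\le2\lambda\}$ and has pointwise $g$-norm $O(1/\lambda)$.
There $|\cdot|_{\hat g}=r^2|\cdot|_g$ on 2-forms, so its $\hat g$-norm is
$O(\lambda)$. Fix $\lambda$ so small that this is at most $\epsilon$ for all $j$.

Let $V$ be a complement of $\ker d^+$ in the span of the $\beta\alpha_j$. Then
$w_j'\in Q$, and so
$$
\Big|\int\langle w_j,\omega\rangle\Big|\le\epsilon\int_{K'}|\omega|
+\|w_j'\|\,\|P\omega\| .
$$
Together with (\ref{net}) this proves (\ref{ehrling}).
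\end{proof}

Now we close up $K'$ in two ways. Write $K'=K'_M\amalg K'_N$ according to the two
parts of $Z$. Let $B$ and $B'$ each consist of $k$ copies of the ball fixed above,
freely permuted by $G$. Let $C=G\times S^3\times[0,L]$, where $L$ is large enough
that there is a smooth function $\theta$ on $[0,L]$ with
$$
\theta=0\ \text{near }0,\qquad\theta=\pi/2\ \text{near }L,\qquad
|\theta'|^2\le\kappa .
$$
Define
\begin{align*}
Y_0&=(K'_M\cup C\cup K'_N)\ \amalg\ (B\cup C\cup B')
\ \cong\ \bar M_k\amalg(G\times S^4),\\
Y_1&=(K'_M\cup C\cup B')\ \amalg\ (B\cup C\cup K'_N)
\ \cong\ (G\times M)\amalg N .
\end{align*}
Extend $\nabla_0$ by the spin connection, the $u_j$ by $1$, and all the chosen
forms by $0$. On both manifolds (\ref{split}) holds, and outside $K$ we have
$s\ge8\kappa$ and $\varpi=\zeta=0$. The $u_j$ give a basis of $H^1(Y_i/G;\Z)$ for
both, so the two Picard tori are the same. Nothing will be varied from now on.

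\begin{lem}\label{bound}
Let $Y$ be $Y_0$ or $Y_1$, and let $t\in[0,1]$. Suppose that a 1-form $b$ and a
spinor $\Phi$ on $Y$ satisfy
$$
\|D_b\Phi\|^2\le\kappa\|\Phi\|^2,\qquad d^+b+\zeta=(1-t)q(\Phi)+tPq(\Phi).
$$
Then $\|\Phi\|$ and $\|Pq(\Phi)\|$ are bounded by constants independent of $b$,
$\Phi$ and $t$.
\end{lem}

\begin{proof}
Write $q=q(\Phi)$ and $e=\|\nabla_b\Phi\|^2+\|\Phi\|^2$. Since $P$ is an
orthogonal projection,
$$\int\langle d^+b+\zeta,q\rangle=(1-t)\|q\|^2+t\|Pq\|^2\ge\|Pq\|^2 .$$
Integrating (\ref{weitz}) and using the definition of $C_0$, we obtain
$$
\kappa\|\Phi\|^2\ge\|\nabla_b\Phi\|^2+2\kappa\|\Phi\|^2-C_0\int_K|\Phi|^2
+\|Pq\|^2 .
$$
Thus $\kappa e+\|Pq\|^2\le C_0\int_K|\Phi|^2$. On the other hand, (\ref{q}) and
(\ref{ehrling}) with $\omega=q$ give $\int_K|\Phi|^2\le2\delta e+C_1\|Pq\|$. As
$2\delta C_0=\kappa/2$, it follows that
$$\frac\kappa2\,e+\|Pq\|^2\le C_0C_1\|Pq\| .$$
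This bounds first $\|Pq\|$ and then $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sum}]
We show that $f_{Y_0}\sim f_{Y_1}$. In the first two steps $Y$ is either $Y_0$ or
$Y_1$.

\smallskip
\emph{Step 1: projecting the curvature equation.} Consider
$$
f_t(h,a,\Phi)=\big(D_{h+a}\Phi,\ d^+a+\zeta-(1-t)q(\Phi)-tPq(\Phi)\big),
\qquad 0\le t\le 1,
$$
which starts at $f_Y$. At a zero, Lemma \ref{bound} bounds $\|\Phi\|$ and
$\|Pq\|$. Since $Q$ is a finite-dimensional space of smooth forms, $Pq$ is bounded
in every norm. By (\ref{weitz}), with $\Delta=d^*d$,
$$
\tfrac12\Delta|\Phi|^2\le-\frac s4|\Phi|^2-\langle\varpi-\zeta+tPq,q\rangle
-(1-t)|q|^2\le\mathrm{const}\cdot|\Phi|^2 .
$$
The mean value inequality for subsolutions \cite[Theorem 9.20]{GT} gives
$\sup|\Phi|^2\le\mathrm{const}\cdot\|\Phi\|^2$. So $\Phi$ and $d^+a$ are bounded
in $L^\infty$. Fix $p>4$. Elliptic estimates bound $a$ in
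$L^p_1\subset L^\infty$, and then $\Phi$ in $L^p_1$. Since $L^p_j$ is an algebra
for $j\ge1$, the equations bound $(a,\Phi)$ in every $L^p_j$ by induction. Hence
$f_Y\sim f_1$.

\smallskip
\emph{Step 2: removing all 1-forms except those in $V$.} Let $\bar v\in\mathcal S$
be the coexact part of $v\in V$. Then $d^+\bar v=d^+v$, so $v\mapsto\bar v$ is
injective. Choose a closed complement $\mathcal S'$ of its image in $\mathcal S$,
and write $a=\bar v+a'$ accordingly. By (\ref{split}),
$\Omega^+=Q\oplus d^+\mathcal S'$. With respect to this splitting, the second
component of $f_1$ is
$$\big(d^+v+\zeta-Pq(\Phi),\ d^+a'\big).$$
Keep it fixed, and deform the first component through $D_b\Phi$ with
$$b=h+(1-\tau)a+\tau v,\qquad 0\le\tau\le1 .$$
At a zero we have $a'=0$, and so $d^+b=d^+v$. Lemma \ref{bound} with $t=1$ bounds
$\|\Phi\|$ and $d^+v$, and therefore $v$. Then $b$ is bounded in $C^\infty$, and
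the linear equation $D_b\Phi=0$ bounds $\Phi$ in every Sobolev norm. At $\tau=1$
the map is the product of the isomorphism $d^+:\mathcal S'\to d^+\mathcal S'$ with
$$
\bar f_Y(h,v,\Phi)=\big(D_{h+v}\Phi,\ d^+v+\zeta-Pq(\Phi)\big),
$$
where $v\in V$ and the second component lies in $Q$. Hence $f_Y\sim\bar f_Y$.

\smallskip
\emph{Step 3: rejoining the necks.} Given a spinor $\Phi$ on $Y_0$, let
$\Phi_1,\Phi_2$ be its restrictions to the first and second copies of $C$. Define
a spinor $R\Phi$ on $Y_1$ to be $\Phi$ on $K'_M\cup B\cup B'$, to be $-\Phi$ on
$K'_N$, and to be
$$
\big(\cos\theta\,\Phi_1+\sin\theta\,\Phi_2,\
-\sin\theta\,\Phi_1+\cos\theta\,\Phi_2\big)
$$
on the two copies of $C$. These definitions match at both ends of $C$. The map $R$
is an isomorphism on the Sobolev spaces of positive and of negative spinors, and
it commutes with $G$, $S^1$ and the $u_j$.

The forms $h$ and $v$ are supported in $K'$, and $Pq(\Phi)$ depends only on
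$q(\Phi)|_{K'}$, which $R$ does not change. Therefore
$$
R^{-1}\bar f_{Y_1}R=\bar f_{Y_0}+(J\Phi,0).
$$
Here $J\Phi$ vanishes outside the two copies of $C$ and equals
$(d\theta\cdot\Phi_2,\,-d\theta\cdot\Phi_1)$ on them. In particular
$\|J\Phi\|^2\le\kappa\|\Phi\|^2$. So Lemma \ref{bound}, with $t=1$ and $b=h+v$,
applies to every zero of
$$\bar f_{Y_0}+\tau(J\Phi,0),\qquad 0\le\tau\le1 .$$
As in Step 2, it bounds $v$ and $\|\Phi\|$, and the linear elliptic equation
$(D_{h+v}+\tau J)\Phi=0$ gives the higher bounds. Hence
$\bar f_{Y_0}\sim\bar f_{Y_1}$.

\smallskip
We have shown that $f_{\bar M_k}\times f_{S^4}\sim f_M\times f_N$, and Lemma
\ref{psc} removes the factor $f_{S^4}$. A reducible zero of $f_M$, or of any map
in this equivalence, would give $\zeta\in\mathrm{Im}\,d^+$. When $b_2^+(M)>0$,
this is excluded by (\ref{split}) and the choice of $\zeta$.
\end{proof}

\begin{rmk}
For trivial $G$, this is a proof of Bauer's formula
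$BF_{M\#N}=BF_M\wedge BF_N$.
\end{rmk}

\section{Connected sums and the invariants}

\begin{proof}[Proof of Theorem \ref{main}]
The quotient $\bar M_k/G$ is the connected sum of $M$ and $N/G$. Hence
$Pic^G(\bar M_k)=Pic(M)\times T^\nu$ with $T^\nu=Pic^G(N)$. Let $pr$ be the
projection to the first factor. Lemma \ref{psc} applies to $N$, whichever lift to
$\fs_N$ is induced by the given lift to $\bar\fs$. With Theorem \ref{sum} it gives
\begin{equation}\label{final}
f_{\bar M_k}\sim f_M\times f_N\sim pr^*f_M .
\end{equation}
No reducible zero occurs in the second equivalence either, because the factor
$f_M$ has none and is not changed.

By (A), $\oBF^G_{\bar M_k,\bar\fs}=pr^*BF_{M,\fs}$. The restriction of this class
to $Pic(M)\times\{0\}$ is $BF_{M,\fs}$, so it is nonzero if $BF_{M,\fs}$ is.
Together with (\ref{fixed}) this proves (1).

Since $b_2^+(\bar M_k)^G=b_2^+(M)>1$, we may compute $SW^G$ with the data chosen
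in Section \ref{sums}, and then from $pr^*f_M$ by (B) and (\ref{final}). If
$\mathfrak M$ is a regular moduli space for $M$, that of $pr^*f_M$ is
$\mathfrak M\times T^\nu$, and its circle bundle is pulled back from
$\mathfrak M$. Therefore
\begin{equation}\label{product}
SW^G_{\bar M_k,\bar\fs}(\alpha\wedge\gamma)
=\pm SW_{M,\fs}(\alpha)\,\langle\gamma,[T^\nu]\rangle
\qquad\text{for }\gamma\in H^*(T^\nu;\Z).
\end{equation}
The class $b_1\wedge\cdots\wedge b_\nu$ generates $H^\nu(T^\nu;\Z)$, which proves
(2).

Modulo torsion, the image of $H_1(\bar M_k;\Z)$ in $H_1(\bar M_k/G;\Z)$ is the sum
of $H_1(M;\Z)$ and a sublattice of index $m$ in $H_1(N/G;\Z)$. The top exterior
power of this sublattice is generated by $m\,b_1\wedge\cdots\wedge b_\nu$. So the
first assertion of (3) follows from (\ref{product}). Clearly $m=1$ if $\nu=0$.
Paths in $N/G$ lift to $N$ \cite[Chapter II, Theorem 6.2]{bredon}, so a loop based
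at the image of a fixed point lifts to a loop. Thus $m=1$ if there is a fixed
point. If the action is free, then $\pi_1(N)$ has index $k$ in $\pi_1(N/G)$, and
$m$ divides $k$.
\end{proof}

\section{An example of $(N,\fs_N)$ with even $m$}\label{example}

Let $N=S^1\times S^3$ with its product metric, and let $G=\Z_2$ rotate the circle
by a half turn. Pull $\fs_N$ back from the quotient, which is again
$S^1\times S^3$. Let $M$ be a $K3$ surface with its spin structure, so that
$SW_{M,\fs}(1)=\pm1$. All hypotheses of \cite[Theorem 1.1]{sung1} hold.

Here $\nu=1$, and the generator $c$ of $H_1(\bar M_2;\Z)=\Z$ maps to $2b_1$. The
$G$-monopole moduli space has dimension one, and Theorem \ref{main} gives
$$
SW^G_{\bar M_2,\bar\fs}(b_1)=\pm1,\qquad SW^G_{\bar M_2,\bar\fs}(c)=\pm2 .
$$
Every other monomial in $U$ and $c$ has the wrong degree. Hence the invariant
vanishes mod $2$ on the algebra generated by $U$ and $H_1(\bar M_2;\Z)$, although
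it is nontrivial mod $2$ in the sense of Section \ref{defs}. For free actions, the
mod $2$ assertion of \cite[Theorem 1.1]{sung1} should therefore be read with
$H_1(\bar M_k/G;\Z)$ in place of $H_1(\bar M_k;\Z)$, as in Theorem \ref{main}(2).

\end{document}
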